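\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\sl Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[A sharp Korn--Sobolev inequality]{A sharp Korn--Sobolev inequality on $\R^2$\\ for incompressible vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in Strauss' $L^1$ Korn--Sobolev inequality for incompressible vector fields in the plane. If $\dv u=0$ and $Eu$ is the symmetric part of $\nabla u$, then $\int|Eu|\geq 2\sqrt{\pi}\,\|u\|_{L^2}$, with equality only when $u$ is the rigid rotation of a disc about its center. The deficit controls the square of the $L^2$-distance to these fields, and this power is optimal. We also determine the best constant and all extremals in a limiting Sobolev inequality for the trace-free derivative of any order in any dimension. As a consequence, we obtain the exact size of the body forces under which a planar Bingham fluid must come to rest.

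\medskip
\noindent
{\sl Key words: Korn inequality, bounded deformation, best constant, stability, Bingham fluid}
\\[0.1cm]
{\sl 2020 Mathematics Subject Classification:} 46E35, 26D10, 49Q20, 76A05
\end{abstract}
\maketitle

\section{Introduction}

Sobolev estimates in which only some combinations of derivatives are controlled in $L^1$ have been studied intensively over the past twenty years, see \cite{BB}, \cite{Maz}, \cite{VS1} and the survey \cite{VS2}. An early example is the inequality of Strauss \cite{Str},
\begin{equation}\label{strauss}
\|u\|_{L^{N/(N-1)}}\leq C\int_{\R^N}|Eu|,\qquad Eu:=\tfrac12\left(\nabla u+\nabla u^T\right),
\end{equation}
for vector fields $u\in C_0^\infty(\R^N,\R^N)$. It does not follow from the usual Sobolev inequality, because Korn's inequality fails in $L^1$, see \cite{Orn}. The operators that admit such an estimate are characterized in \cite{VS1}. Much less is known about the optimal constants, a question raised in \cite{BVS} and \cite{VS2}. For scalar functions the optimal constant is the isoperimetric one \cite{FF}, but the proof rests on level sets and truncation, which are not available for $Eu$.

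In this paper we solve the following problem, where $|Eu|$ is the Euclidean (Frobenius) norm:
\medskip

{\sl Minimize $\displaystyle\int_{\R^2}|Eu|$ among all fields $u$ with $\dv u=0$ and $\displaystyle\int_{\R^2}|u|^2\,dx=1$.}
\medskip

This is the form in which (\ref{strauss}) enters the theory of planar viscoplastic flows. There $\int|Eu|$ is proportional to the plastic dissipation, and the value of the minimum decides whether a given force can keep the fluid in motion, see \cite{DL}, \cite{DGG}.

Let $x^\perp:=(-x_2,x_1)$, and denote by $\mathcal M$ the set of rigidly rotating discs,
$$
\mathcal M:=\left\{\omega\,(x-x_0)^\perp\chi_{B_R(x_0)}:\ \omega\in\R,\ x_0\in\R^2,\ R>0\right\}.
$$

\begin{theorem}\label{main}
Let $u\in L^2(\R^2,\R^2)$, and assume that $\dv u=0$ and that $Eu$ is a finite measure. Then:
\\
{\bf (i)} there holds
\begin{equation}\label{korn}
\int_{\R^2}|Eu|\geq 2\sqrt\pi\,\|u\|_{L^2};
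\end{equation}
{\bf (ii)} equality holds in (\ref{korn}) if and only if $u\in\mathcal M$;
\\
{\bf (iii)} there is an absolute constant $c>0$ such that
\begin{equation}\label{stab}
\left(\int_{\R^2}|Eu|\right)^2-4\pi\|u\|_{L^2}^2\geq c\,\inf_{v\in\mathcal M}\|u-v\|_{L^2}^2 .
\end{equation}
\end{theorem}

If $\psi$ is the stream function of $u$, then $|Eu|$ is the norm of the trace-free Hessian of $\psi$. Parts {\bf (i)} and {\bf (ii)} are thereby the case $N=m=2$ of a general result. Let $D_m\psi$ be the trace-free part of the tensor $\nabla^m\psi$. Let $X_m$ be the space of real, locally integrable, tempered functions $\psi$ on $\R^N$ for which $D_m\psi$ is a finite measure, and let $[\psi]$ be the seminorm of $\dot H^{m-N/2}(\R^N)$, see (\ref{semi}).

\begin{theorem}\label{general}
Let $N\geq2$, $m\geq1$ and $\psi\in X_m$. Then
\begin{equation}\label{genineq}
\left(\int_{\R^N}|D_m\psi|\right)^2\geq C_{N,m}\,[\psi]^2,
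\end{equation}
where
\begin{equation}\label{const}
C_{N,m}:=(4\pi)^{N/2}\,\Gamma\!\left(\frac N2\right)\frac{(m+N-2)!}{(m-1)!\,(N-2)!}\ \prod_{j=1}^{m-1}\frac{N+j-2}{N+2j-2}.
\end{equation}
Equality holds if and only if
\begin{equation}\label{extr}
\psi(x)=\lambda\left(R^2-|x-x_0|^2\right)_+^{m-1}+p(x)
\end{equation}
for some $\lambda\in\R$, $R>0$, $x_0\in\R^N$ and some polynomial $p$ with $D_mp=0$.
\end{theorem}

Here $t_+^0$ means $\chi_{\{t>0\}}$. In the plane, $C_{2,m}=2^{3-m}\pi m$, and $[\psi]=\|\nabla^{m-1}\psi\|_{L^2}$ whenever the latter is finite.

Some comments on these theorems are in order.

The case $m=1$ of Theorem \ref{general} is classical. It follows from the coarea formula, the isoperimetric inequality and Riesz' rearrangement inequality. To our knowledge, neither the best constant nor the extremals were known for any $m\geq2$. Sharp results for higher derivatives in $L^1$ are available for the different problem of the embedding into $L^\infty$, see \cite{SS} and \cite{ABC}.

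Our proof of (\ref{genineq}) expresses $[\psi]^2$ as an integral over pairs of points, whose kernel is the reflection exchanging the two points. For $N=2$, $m=1$ this is H\'elein's calibration of the isoperimetric inequality \cite{Hel}, which is related to the formulas of Banchoff and Pohl \cite{BP}. Bounded kernels of degree zero were used for $L^1$-estimates of vector fields by Maz'ya \cite{Maz}. What we add is that the reflection still calibrates on trace-free tensors of every order, together with the analysis of equality and near-equality.

Estimate (\ref{stab}) has the quadratic form familiar from \cite{BE}. It is stronger than its scalar counterpart: for $m=1$, $N=2$ the deficit controls only the {\sl fourth} power of the $L^2$-distance to the extremals, see \cite{FMP}. The reason is that a disc can be deformed into an ellipse at a second order cost in perimeter, whereas a rigid rotation is tangent to no closed curve but a circle.

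We point out that the condition $\dv u=0$ is needed in (\ref{korn}). We do not determine the best constant in (\ref{strauss}) for compressible planar fields, but we locate it up to a factor $2^{1/4}$. Nor do we treat the Lebesgue norm in (\ref{strauss}) for $N\geq3$.

The paper is organized as follows. Section 2 collects notation and some facts on trace-free derivatives. In Section 3 we introduce the two-point functional $\mathcal B$ and prove the identity on which everything rests (Proposition \ref{identity}). In Section 4 we show that incompressibility and the exponent in (\ref{stab}) are necessary. Section 5 contains the proofs of Theorems \ref{main} and \ref{general}, and Section 6 deals with compressible fields. In Section 7 we give applications to the equilibrium equations (Theorem \ref{dual}) and to Bingham flows (Theorem \ref{bingham}).

\section{Notation and preliminary results}

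We always assume $N\geq2$ and $m\geq1$. We write $B_R(x_0)$ for open balls, $B_R:=B_R(0)$, and $\mathscr H^{N-1}$ for Hausdorff measure. The total mass of a vector valued measure $T$ is $\|T\|:=\int|T|$, and $\widehat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$. For the facts on spherical harmonics used below see \cite{SW}, Chapter IV.

Let $\mathcal T_m$ be the space of real symmetric trace-free $m$-tensors on $\R^N$, with the inner product $\langle A,A'\rangle=\sum A_{i_1\dots i_m}A'_{i_1\dots i_m}$. The map $A\mapsto h_A$, $h_A(\xi):=\langle A,\xi^{\otimes m}\rangle$, identifies $\mathcal T_m$ with the space $H_m$ of harmonic homogeneous polynomials of degree $m$. In particular $\dim\mathcal T_m\geq2$. The group $O(N)$ acts isometrically on $\mathcal T_m$, and we denote the action by $QA$.

Let $Z(\xi)$ and $D_m\psi$ be the orthogonal projections of $\xi^{\otimes m}$ and $\nabla^m\psi$ onto $\mathcal T_m$. Then
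$$
\langle A,Z(\xi)\rangle=h_A(\xi),\qquad \langle A,D_m\psi\rangle=h_A(\partial)\psi,\qquad QZ(\xi)=Z(Q\xi),
$$
and the tensors $Z(\xi)$ span $\mathcal T_m$. For unit vectors $\xi,\eta$ we have $\langle Z(\xi),Z(\eta)\rangle=G(\xi\cdot\eta)$, where $G$ is the monic Gegenbauer polynomial of degree $m$ and index $N/2-1$ (the monic Chebyshev polynomial if $N=2$). Thus
\begin{equation}\label{gamma}
|Z(\xi)|^2=\gamma\,|\xi|^{2m},\qquad \gamma:=G(1)=\prod_{j=1}^{m-1}\frac{N+j-2}{N+2j-2}.
\end{equation}
If $N\geq3$, then $|G(t)|<G(1)$ for $|t|<1$. Hence, for every $N\geq2$ and every unit vector $\nu$,
\begin{equation}\label{finite}
\mbox{only finitely many unit vectors $\nu'$ satisfy }Z(\nu')=Z(\nu).
\end{equation}

If $\psi\in X_m$ and $T=D_m\psi$, then $\widehat T=i^m\widehat\psi\,Z$. Therefore $\widehat\psi$ is a continuous function on $\R^N\setminus\{0\}$, and we set
\begin{equation}\label{semi}
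[\psi]^2:=(2\pi)^{-N}\int_{\R^N\setminus\{0\}}|\xi|^{2m-N}|\widehat\psi(\xi)|^2\,d\xi .
\end{equation}

The first lemma is the cancellation property of \cite{VS1} for our operator.

\begin{lemma}\label{cancel}
Let $\psi\in X_m$ and $T=D_m\psi$. Then $T(\R^N)=0$, and $T$ has no atoms.
\end{lemma}

\pf The symbol $L(\xi):=|Z(\xi)|^2\,\mathrm{Id}-Z(\xi)\otimes Z(\xi)$ is homogeneous of degree $2m$, and $L(\xi)Z(\xi)=0$. Hence $L(\partial)T=0$, so that
$$
\int\left\langle (L(\partial)\varphi)\left(\frac{x-a}{r}\right),dT(x)\right\rangle=0
$$
for all $\varphi\in C_0^\infty(\R^N,\mathcal T_m)$, $a\in\R^N$ and $r>0$. Choose $\varphi=(\xi\cdot x)^{2m}A$ near the origin, with $A\in\mathcal T_m$ arbitrary, and let $r\to0$, respectively $r\to\infty$. We find that $L(\xi)$ annihilates $T(\{a\})$ and $T(\R^N)$. These two tensors are thus multiples of $Z(\xi)$ for every $\xi\neq0$, and so they vanish.
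\epf

\begin{lemma}\label{kernel}
Every derivative of $\psi$ of order $2m-1$ is a linear combination, with constant coefficients, of derivatives of order $m-1$ of the components of $D_m\psi$. In particular, if $D_m\psi=0$ in a connected open set, then $\psi$ is a polynomial of degree at most $2m-2$ there.
\end{lemma}

\pf Let $I$ be the ideal of polynomials generated by $H_m$. It is $O(N)$-invariant. Suppose that $|\xi|^{2i}H_j\subset I$ with $j\geq1$. For $h\in H_j$ we have
$$
\xi_1h=h_++\frac{|\xi|^2}{N+2j-2}\,\partial_1h,\qquad h_+\in H_{j+1},
$$
and both summands are nonzero for $h=\operatorname{Re}(\xi_1+i\xi_2)^j$. Since $H_{j+1}$ and $H_{j-1}$ are irreducible and inequivalent, $I$ contains $|\xi|^{2i}H_{j+1}$ and $|\xi|^{2i+2}H_{j-1}$. By induction, $|\xi|^{2i}H_j\subset I$ whenever $i+j\geq m$. This covers all pairs with $2i+j=2m-1$, so $I$ contains every homogeneous polynomial of degree $2m-1$.
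\epf

For $z\neq0$ let $R_z:=\mathrm{Id}-2\,z\otimes z/|z|^2$ be the reflection in the hyperplane $z^\perp$. Clearly,
\begin{equation}\label{swap}
R_{x-y}\,y=x\qquad\mbox{if }|x|=|y|,\ x\neq y.
\end{equation}
We also need a classical property of the inversion $x':=x/|x|^2$, namely
\begin{equation}\label{inv}
R_{x'-y'}=R_x\,R_{x-y}\,R_y\qquad\mbox{for distinct }x,y\neq0.
\end{equation}
It suffices to check this in a plane through $0$, $x$ and $y$, which we identify with $\mathbb C$. There $R_z\zeta=-(z/\bar z)\bar\zeta$, so that $R_aR_bR_c=R_{a\bar bc}$, and $x'-y'$ is a real multiple of $x\,\overline{(x-y)}\,y$.

The last two lemmas concern $N=m=2$ and will be used only for (\ref{stab}). If $u\in L^2(\R^2,\R^2)$ and $\dv u=0$, then $u=(\nabla\psi)^\perp$ with a tempered stream function $\psi\in H^1_{loc}(\R^2)$. The entries of $Eu$ and of $D_2\psi$ are $\pm\partial_{12}\psi$ and $\pm\frac12(\partial_{11}\psi-\partial_{22}\psi)$, so that
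\begin{equation}\label{stream}
|Eu|=|D_2\psi|,\qquad \|u\|_{L^2}=[\psi].
\end{equation}
The kernel of $D_2$ is $\mathcal P:=\operatorname{span}\{1,x_1,x_2,|x|^2\}$, the space of stream functions of rigid displacements.

\begin{lemma}\label{poincare}
Let $U\subset\R^2$ be a disc or an annulus, and let $\psi\in X_2\cap H^1(U)$. Then there is $p\in\mathcal P$ with $\|\psi-p\|_{L^1(U)}\leq C(U)\,|D_2\psi|(U)$.
\end{lemma}

\pf By the Korn--Poincar\'e inequality for functions of bounded deformation (\cite{Tem}, Chapter II), there is a rigid displacement $\rho$ with $\|u-\rho\|_{L^1(U)}\leq C(U)\,|Eu|(U)$, where $u=(\nabla\psi)^\perp$. Now apply Poincar\'e's inequality to the stream function of $u-\rho$.
\epf

The next estimate is in the spirit of the representation formulas in \cite{Smi}.

\begin{lemma}\label{cone}
Let $B=B_r(a)\subset\R^2$, let $|x-a|=\ell>r$, and let $V$ be the closed convex hull of $B\cup\{x\}$. Then, for every $\psi\in C^\infty(\R^2)$,
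$$
|\psi(x)|\leq C(r,\ell)\left(\|\psi\|_{L^1(B)}+\int_V|D_2\psi|\,dy\right).
$$
\end{lemma}

\pf For $y\in B$, Taylor's formula gives
$$
\psi(x)=\sum_{k=0}^2\frac1{k!}\nabla^k\psi(y)[x-y]^k+\frac12\int_0^1t^2\,\nabla^3\psi\big(x+t(y-x)\big)[x-y]^3\,dt .
$$
We multiply by a fixed bump function in $C_0^\infty(B)$ of integral one and integrate in $y$. After integration by parts, the sum contributes at most $C\|\psi\|_{L^1(B)}$. By Lemma \ref{kernel}, $\nabla^3\psi$ is a combination of first derivatives of $D_2\psi$. One integration by parts in $y$ therefore bounds the remainder by
$$
C\int_0^1t\int_B|D_2\psi|\big(x+t(y-x)\big)\,dy\,dt=C\int_0^1\frac{dt}t\int_{x+t(B-x)}|D_2\psi|\,dz .
$$
A point $z$ belongs to $x+t(B-x)$ only if $z\in V$ and $\ell-r<|z-x|/t<\ell+r$. Hence the last expression is at most $C\log\frac{\ell+r}{\ell-r}\int_V|D_2\psi|\,dz$.
\epf

\section{The functional $\mathcal B$}

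Let $T$ and $\widetilde T$ be finite $\mathcal T_m$-valued measures without atoms. We set
$$
\mathcal B(T,\widetilde T):=\iint\big\langle R_{x-y}\,d\widetilde T(y),\,dT(x)\big\rangle,\qquad \mathcal B(T):=\mathcal B(T,T).
$$
This is a symmetric bilinear form. We write $T=\Theta\mu$, where $\mu=|T|$ and $\Theta$ is a Borel function with $|\Theta|=1$ everywhere. Since $R_{x-y}$ is an isometry of $\mathcal T_m$,
\begin{equation}\label{defect}
\|T\|^2-\mathcal B(T)=\frac12\iint\big|\Theta(x)-R_{x-y}\Theta(y)\big|^2\,d\mu(x)\,d\mu(y).
\end{equation}

\begin{lemma}\label{model}
The function $\psi_*(x):=(1-|x|^2)_+^{m-1}$ belongs to $X_m$, and
$$
\mathcal B(D_m\psi_*)=\|D_m\psi_*\|^2=C_{N,m}\,[\psi_*]^2 .
$$
\end{lemma}

\pf For $h\in H_m$ one has $h(\partial)f(|x|^2)=2^mf^{(m)}(|x|^2)h(x)$. With $a_m:=2^{m-1}(m-1)!$ this gives
\begin{equation}\label{Tstar}
D_m\psi_*=(-1)^ma_m\,Z(x)\,\mathscr H^{N-1}\big|_{\partial B_1}.
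\end{equation}
By (\ref{swap}), the right-hand side of (\ref{defect}) vanishes for this measure, which proves the first equality. Further, $\|D_m\psi_*\|^2=a_m^2\,\gamma\,s^2$, where $s=2\pi^{N/2}/\Gamma(N/2)$ is the area of $\partial B_1$.

Next, $\widehat{\psi_*}(\xi)=a_m(2\pi)^{N/2}|\xi|^{-\nu}J_\nu(|\xi|)$ with $\nu=N/2+m-1$, see \cite{SW}, Chapter IV. The Weber--Schafheitlin integral (\cite{Wat}, \S13.41) yields
$$
[\psi_*]^2=a_m^2\,s\int_0^\infty t^{1-N}J_\nu(t)^2\,dt=a_m^2\,s\,\frac{(N-2)!\,(m-1)!}{2^{N-1}\,\Gamma(N/2)^2\,(m+N-2)!}.
$$
The second equality now follows from (\ref{gamma}) and (\ref{const}).
\epf

\begin{proposition}\label{identity}
For every $\psi\in X_m$ the seminorm $[\psi]$ is finite, and
\begin{equation}\label{mainid}
\mathcal B(D_m\psi)=C_{N,m}\,[\psi]^2 .
\end{equation}
\end{proposition}

\pf Let $K(z)$ be the operator $R_z$ on $\mathcal T_m$. The function $K$ is bounded, even, smooth for $z\neq0$ and homogeneous of degree $0$. Hence $\widehat K$ is, away from the origin, a smooth function which is homogeneous of degree $-N$. Moreover, $\widehat K(Q\xi)=Q\widehat K(\xi)Q^{-1}$ for $Q\in O(N)$. Consequently there is a real constant $c_*$ such that
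$$
\langle\widehat K(\xi)Z(\xi),Z(\xi)\rangle=c_*|\xi|^{2m-N},\qquad \xi\neq0 .
$$

Choose a Schwartz function $\phi$ such that $\widehat\phi$ is radially non-increasing, compactly supported, and equal to $1$ near the origin. Put $k:=K*\phi$. For $0<\varepsilon<1$ let
$$
k_\varepsilon(z):=k(z/\varepsilon)-k(\varepsilon z),\qquad \zeta_\varepsilon(\xi):=\widehat\phi(\varepsilon\xi)-\widehat\phi(\xi/\varepsilon).
$$
Then $\widehat{k_\varepsilon}=\zeta_\varepsilon\widehat K\in C_0^\infty(\R^N\setminus\{0\})$. With $T=D_m\psi$, Parseval's formula gives
\begin{equation}\label{parseval}
\iint\big\langle k_\varepsilon(x-y)\,dT(y),dT(x)\big\rangle=c_*(2\pi)^{-N}\int\zeta_\varepsilon\,|\xi|^{2m-N}|\widehat\psi|^2\,d\xi .
\end{equation}
The kernels $k_\varepsilon$ are uniformly bounded, and $k_\varepsilon(z)\to K(z)-k(0)$ for $z\neq0$ as $\varepsilon\to0$. By Lemma \ref{cancel}, the diagonal is negligible and the constant $k(0)$ does not contribute. Thus the left-hand side of (\ref{parseval}) tends to $\mathcal B(T)$. On the right-hand side, $\zeta_\varepsilon$ increases to $1$ on $\R^N\setminus\{0\}$.

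Taking first $\psi=\psi_*$, we conclude from Lemma \ref{model} that $c_*=C_{N,m}>0$. For general $\psi$, (\ref{mainid}) then follows by monotone convergence.
\epf

\section{Necessary conditions}

In this section we show that Theorem \ref{main} cannot be improved in two respects.

\begin{lemma}\label{ellipse}
There is a compactly supported field $u\neq0$ on $\R^2$ with
$$
\|Eu\|^2=2\sqrt2\,\pi\,\|u\|_{L^2}^2 .
$$
In particular, (\ref{korn}) is false without the condition $\dv u=0$.
\end{lemma}

\pf Let $u=(1,0)\chi_U$ with $U=\{x_1^2+2x_2^2<1\}$, and let $\nu$ be the exterior normal of $U$. Then $|Eu|$ has density $(\nu_1^2+\nu_2^2/2)^{1/2}=x\cdot\nu$ on $\partial U$. Hence $\|Eu\|=2|U|$, while $\|u\|_{L^2}^2=|U|=\pi/\sqrt2$.
\epf

\begin{theorem}\label{exponent}
Assume that, for some $\alpha>0$ and $c>0$,
$$
\|Eu\|^2-4\pi\|u\|_{L^2}^2\geq c\,\|u\|_{L^2}^{2-\alpha}\inf_{v\in\mathcal M}\|u-v\|_{L^2}^\alpha
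$$
for all fields $u\neq0$ as in Theorem \ref{main}. Then $\alpha\geq2$.
\end{theorem}

\pf Let $v_R:=R^{-2}x^\perp\chi_{B_R}$, and $u_R:=v_1+v_R$ for $R>1$. Then $\|Eu_R\|=2\sqrt2\,\pi$ and $\|u_R\|_{L^2}^2=\pi(1+R^{-2})$, so the deficit equals $4\pi^2(1-R^{-2})$.

Let $R\to1$, and let $w_R\in\mathcal M$ be almost nearest to $u_R$. Then $w_R\to2v_1$ in $L^2$, so the affine field which defines $w_R$ on its disc tends to $2x^\perp$. On $B_R\setminus B_1$, $|u_R|$ is therefore close to $1$, while at each point $|w_R|$ is either $0$ or close to $2$. Hence $\|u_R-w_R\|_{L^2}^2\geq\frac\pi4(R^2-1)$ for $R$ near $1$, and the assertion follows.
\epf

\section{Main results}

We first prove Theorem \ref{general}, and then the three parts of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{general}.}
Inequality (\ref{genineq}) follows from (\ref{defect}) and (\ref{mainid}). The functions (\ref{extr}) give equality by Lemma \ref{model}, since both sides behave in the same way under translations and dilations.

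Conversely, assume that equality holds, and let $T=D_m\psi=\Theta\mu$. By Lemma \ref{kernel} we may suppose $T\neq0$.

\medskip
\noindent{\bf 1.} {\sl Inversion.}
By (\ref{defect}), $\Theta(x)=R_{x-y}\Theta(y)$ for $\mu\otimes\mu$-a.e. $(x,y)$. Fix a point $y$ for which this holds for $\mu$-a.e. $x$, move it to the origin, and put $A:=\Theta(0)$. Then $\Theta(x)=R_xA$ for $\mu$-a.e. $x$. By continuity, $R_xA=R_{x-y}R_yA$ for all distinct points $x,y$ of $S:=\operatorname{supp}\mu\setminus\{0\}$. Let $S'$ be the image of $S$ under the inversion. In view of (\ref{inv}), the direction of every chord of $S'$ belongs to the real algebraic set
$$
\Lambda:=\{e\in\partial B_1:\ R_eA=A\}.
$$

Moreover, $\mathscr H^{N-1}(S')>0$. Otherwise the complement of $\operatorname{supp}\mu$ would be connected and of full measure. Then $\psi$ would be a.e. equal to a polynomial by Lemma \ref{kernel}, and so $T=0$.

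\medskip
\noindent{\bf 2.} {\sl The set $S'$ lies in a hyperplane.}
Fix $a\in S'$. Since $S'\subset a+\R\Lambda$, the set $\Lambda$ contains a smooth manifold $\Lambda_0$ of dimension at least $N-2$. Let $e\in\Lambda_0$ and $Y:=\R e+T_e\Lambda_0$. Differentiating $R_{e(t)}R_eA=A$ along curves in $\Lambda_0$, we see that $A$ is invariant under the rotations in the planes spanned by $e$ and $v$, for all $v\in T_e\Lambda_0$. These rotations and $R_e$ generate $O(Y)$.

Since $h_A$ is harmonic and not constant, it is not radial. Hence $Y=\nu^\perp$ for a unit vector $\nu$. Then $h_A$ is zonal, that is, $A$ is a nonzero multiple of $Z(\nu)$. Thus $\Lambda$ consists of the unit vectors $e$ with $Z(R_e\nu)=Z(\nu)$. By (\ref{finite}), all but finitely many of them lie in $Y$. For $N=2$ this means that $\Lambda$ is finite.

Consequently $S'$ is contained in the union of $a+Y$ and finitely many lines through $a$. As $\mathscr H^{N-1}(S')>0$, there is a hyperplane $\Pi$ which contains infinitely many points of $S'$, and we can take $\Pi=a+Y$ if $N\geq3$. In every dimension, only finitely many directions of $\Lambda$ are not parallel to $\Pi$. A point of $S'\setminus\Pi$ would produce infinitely many such directions. Hence $S'\subset\Pi$.

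\medskip
\noindent{\bf 3.} {\sl Conclusion.}
It follows that $\operatorname{supp}\mu\subset\{w=0\}$, where $w$ is either $R^2-|x-x_0|^2$ or a non-constant affine function. By Lemma \ref{kernel}, on each side of $\{w=0\}$ the function $\psi$ is a polynomial of degree at most $2m-2$ annihilated by $D_m$. After subtracting one of these two polynomials we can write
$$
\psi=q\,w_+^j,\qquad \deg(q\,w^j)\leq2m-2,
$$
where $j\geq0$ and the polynomial $q$ does not vanish identically on $\{w=0\}$.

If $j\geq m$, then $T$ is absolutely continuous, hence zero, which is excluded. If $j\leq m-1$, and $\delta_0$ denotes the Dirac mass on $\R$, then the most singular term of $T$ is
$$
j!\,q\,Z(\nabla w)\,\delta_0^{(m-1-j)}(w).
$$
Since $T$ is a measure and $Z(\nabla w)\neq0$, we must have $j=m-1$, and $T$ coincides with this term. If $w$ were affine, then $\|T\|$ would be infinite, because a nonzero polynomial is not integrable over a hyperplane. So $w$ is quadratic, and the bound on the degree shows that $q$ is constant. This is (\ref{extr}).
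\epf

\subsection{Proof of Theorem \ref{main}, parts (i) and (ii).}
Let $\psi$ be the stream function of $u$. Since $C_{2,2}=4\pi$, (\ref{korn}) follows from (\ref{stream}) and Theorem \ref{general}. Equality holds exactly when $\psi$ has the form (\ref{extr}) with $m=2$. Since $u\in L^2$, the polynomial $p$ is then constant, which means that $u\in\mathcal M$.
\epf

\subsection{Proof of Theorem \ref{main}, part (iii).}
We identify $\R^2$ with $\mathbb C$, and $A\in\mathcal T_2$ with the number $\sqrt2\,(A_{11}+iA_{12})$. This identification is isometric, and
$$
Z(z)=z^2/\sqrt2,\qquad R_zA=\kappa(z)\bar A,\quad\mbox{where }\kappa(z):=(z/|z|)^4 .
$$
Throughout this subsection $T=D_2\psi=\Theta\mu$ is normalized by $\|T\|=1$. We set
$$
\delta:=1-4\pi\|u\|_{L^2}^2,\qquad \beta(x):=\int\big|\Theta(x)\Theta(y)-\kappa(x-y)\big|^2\,d\mu(y).
$$
By (\ref{defect}) and (\ref{mainid}),
\begin{equation}\label{beta}
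\int\beta\,d\mu=2\delta .
\end{equation}
Translations, the dilations $u\mapsto\lambda u(\lambda\,\cdot)$, $\lambda>0$, and the change of sign preserve $\|T\|$, $\delta$ and the distance to $\mathcal M$.

By (\ref{Tstar}), the normalized extremal $u_0$ on the unit disc has
$$
\psi_0=\lambda_0(1-|x|^2)_+,\quad \lambda_0=\frac1{2\sqrt2\,\pi},\qquad T_0=x^2\mu_0,\quad \mu_0=\frac1{2\pi}\mathscr H^1\big|_{\partial B_1}.
$$
For $|y|=1$ we have
$$
\kappa(x-y)\,\bar y^2=b_x(y)^2,\qquad\mbox{where }b_x(y):=\frac{x-y}{\bar xy-1}.
$$
Since $b_x$ is a M\"obius map, the mean value property gives
$$
\sigma(x):=\int b_x(y)^2\,d\mu_0(y)=
\begin{cases}
x^2&\mbox{if }|x|\leq1,\\
\bar x^{-2}&\mbox{if }|x|\geq1.
\end{cases}
$$
Note that $\sigma$ is $2$-Lipschitz, and that
$$
0\leq1-|\sigma(x)|^2\leq4\,d(x),\qquad\mbox{where }d(x):=\frac{\big|1-|x|^2\big|}{1+|x|^2}.
$$
Polarizing (\ref{mainid}) we obtain $4\pi\int u\cdot u_0\,dx=\mathcal B(T,T_0)=\int\operatorname{Re}(\bar\sigma\Theta)\,d\mu$. Therefore
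\begin{equation}\label{dist}
4\pi\|u-u_0\|_{L^2}^2\leq2\int\big(1-\operatorname{Re}(\bar\sigma\Theta)\big)\,d\mu\leq\int|\Theta-\sigma|^2\,d\mu+4\int d\,d\mu .
\end{equation}

We estimate the two terms on the right in Lemmas \ref{circle} and \ref{linear}. The second estimate is the one that has no scalar analogue. We begin with a concentration-compactness argument.

\begin{lemma}\label{compact}
Let $u_j$ be normalized fields with $\delta_j\to0$. After translations, dilations and passage to a subsequence, $\mu_j\to\mu_0$ narrowly.
\end{lemma}

\pf Since $\mu_j$ has no atoms, we can arrange that
$$
\mu_j(B_1)\geq\tfrac12,\qquad \mu_j(B_{1/2}(a))\leq\tfrac12\quad\mbox{for all }a\in\R^2 .
$$
We may assume that $u_j\to u$ weakly in $L^2$, and that $T_j\to T$ and $\mu_j\to\mu\neq0$ vaguely. Then $T=D_2\psi$ for the stream function $\psi\in X_2$ of $u$.

If $W_j$ are Borel sets with $\inf_j\mu_j(W_j)>0$, then by (\ref{beta}) there are points $y_j\in W_j$ with $\beta_j(y_j)\to0$. For these points,
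\begin{equation}\label{approx}
\big\|T_j-\overline{\Theta_j(y_j)}\,\kappa(\cdot-y_j)\,\mu_j\big\|\leq\beta_j(y_j)^{1/2}\to0 .
\end{equation}
If $\mu(\R^2)<1$, we can choose $|y_j|\to\infty$. Along a subsequence, the density in (\ref{approx}) then converges locally uniformly to a constant $A$ with $|A|=1$. So $T=A\mu$, which contradicts Lemma \ref{cancel}. Hence $\mu(\R^2)=1$, and the convergence is narrow.

Now let $a\in\R^2$, and choose $W_j=B_R\setminus B_{1/2}(a)$ with $R$ large. A subsequence of $y_j$ tends to a point $y\neq a$. By (\ref{approx}), $T=A\,\kappa(\cdot-y)\,\mu$ near $a$, with $|A|=1$. As $a$ was arbitrary, $|T|=\mu$, and by Lemma \ref{cancel} the measure $\mu$ has no atoms. The kernel of $\mathcal B$ is bounded and continuous off the diagonal, so that
$$
\mathcal B(T)=\lim\mathcal B(T_j)=\lim(1-\delta_j)=1=\|T\|^2 .
$$
By part {\bf (ii)}, $u\in\mathcal M$. Thus $\mu$ is the uniform measure on a circle, and one more translation and dilation completes the proof.
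\epf

In the next two lemmas $u=u_j$ is a member of such a sequence, $j$ is large, and $C$ denotes constants independent of $j$.

\begin{lemma}\label{circle}
After translations and dilations tending to the identity, and possibly a change of sign, we have
\begin{equation}\label{L2}
\int\left(|\Theta-\sigma|^2+d^2\right)d\mu\leq C\delta .
\end{equation}
Moreover, there are points $y_1,y_2,y_3\in\partial B_1$ at mutual distances at least $1$ such that
\begin{equation}\label{three}
\beta(y_i)+|\Theta(y_i)-y_i^2|^2\leq C\delta,\qquad i=1,2,3 .
\end{equation}
\end{lemma}

\pf Let $W_1,W_2,W_3$ be the intersections of the annulus $\{\,||x|-1|<\varepsilon_j\}$ with the discs of radius $1/10$ centered at the cube roots of unity. If $\varepsilon_j\to0$ slowly enough, then $\mu(W_i)$ is bounded from below. Averaging over $W_1\times W_2\times W_3$ and using (\ref{beta}), we find $y_i\in W_i$ with
$$
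\sum_i\beta(y_i)+\sum_{i<k}\big|\Theta(y_i)\Theta(y_k)-\kappa(y_i-y_k)\big|^2\leq C\delta .
$$
The circle through these three points tends to $\partial B_1$, and we normalize it to be $\partial B_1$.

Now $\kappa(y_i-y_k)=y_i^2y_k^2$. Hence the unit numbers $\eta_i:=\Theta(y_i)\bar y_i^2$ satisfy $|\eta_i\eta_k-1|\leq C\sqrt\delta$ for $i\neq k$. It follows that all three lie within $C\sqrt\delta$ of $1$, or all three within $C\sqrt\delta$ of $-1$. Replacing $u$ by $-u$ in the second case, we obtain (\ref{three}). This in turn gives
\begin{equation}\label{bi}
\int\big|\Theta(x)-b_x(y_i)^2\big|^2\,d\mu(x)\leq C\delta,\qquad i=1,2,3 .
\end{equation}

For $i\neq k$ we have
$$
|b_x(y_i)-b_x(y_k)|=\frac{\big|1-|x|^2\big|\,|y_i-y_k|}{|x-y_i|\,|x-y_k|}\geq\frac{d(x)}2 .
$$
Among any three complex numbers of modulus one there are two whose sum has modulus at least $1$. Therefore $\max_{i,k}|b_x(y_i)^2-b_x(y_k)^2|\geq d(x)/2$, and (\ref{bi}) yields $\int d^2\,d\mu\leq C\delta$.

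Finally, $\sigma(x)$ equals $b_x(0)^2$ if $|x|\leq1$, and $b_x(\infty)^2$ if $|x|\geq1$. In these two cases, respectively,
$$
|b_x(y_i)-b_x(0)|=\frac{1-|x|^2}{|x-y_i|},\qquad |b_x(y_i)-b_x(\infty)|=\frac{|x|^2-1}{|x|\,|x-y_i|}.
$$
The point $y_i$ farthest from $x$ satisfies $|x-y_i|\geq(1+|x|)/5$. Hence $\min_i|b_x(y_i)^2-\sigma(x)|\leq C\,d(x)$. Together with (\ref{bi}) this proves (\ref{L2}).
\epf

\begin{lemma}\label{linear}
With the normalization of Lemma \ref{circle}, $\displaystyle\int d\,d\mu\leq C\delta$.
\end{lemma}

\pf Let
$$
W:=\left\{x:\ d(x)>\tfrac1{200}\ \mbox{ or }\ |\Theta(x)-\sigma(x)|>\tfrac1{200}\right\}.
$$
By (\ref{L2}), $\mu(W)\leq C\delta$. Points outside $W$ satisfy $||x|-1|\leq0.01$, so the sets
$$
U^-:=\{|x|<0.99\},\qquad U^+:=\{1.01<|x|<2\}
$$
are contained in $W$. By Lemma \ref{poincare} there are $p^\pm\in\mathcal P$ with
\begin{equation}\label{ppm}
\|\psi-p^\pm\|_{L^1(U^\pm)}\leq C\delta .
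\end{equation}
Put $p:=p^--p^+$. By (\ref{L2}), $T_j\to\sigma\mu_0=T_0$. Hence $u_j\to u_0$ weakly in $L^2$, and $\psi_j\to\psi_0$ in $L^1(B_2)$ up to additive constants. In view of (\ref{ppm}),
\begin{equation}\label{plim}
p\to\lambda_0(1-|x|^2)\qquad\mbox{as }j\to\infty .
\end{equation}

We claim that
\begin{equation}\label{claim}
|p(x)|\leq C\big(\delta+\beta(x)\big)\qquad\mbox{for every }x\notin W .
\end{equation}
Fix $x\notin W$ and put $\hat x:=x/|x|$. Let $B^\pm$ be the discs of radius $\frac1{400}$ centered at $x\pm\frac1{20}e^{i\pi/4}\hat x$, and let $V^\pm$ be the closed convex hull of $B^\pm\cup\{x\}$. Then $\overline{B^\pm}\subset U^\pm$.

Every $y\in V^\pm\setminus W$, including $y=x$, satisfies $|y-\hat x|\leq0.0625$, and hence $|\Theta(y)-\hat x^2|\leq0.13$. On the other hand, the cones $V^\pm$ are narrow and make an angle of $45^\circ$ with $\hat x$, so that for $y\in V^\pm\setminus\{x\}$,
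$$
|\kappa(x-y)+\hat x^4|\leq4\arcsin\tfrac1{20}\leq0.21 .
$$
Consequently $|\Theta(x)\Theta(y)-\kappa(x-y)|\geq1$ for all $y\in V^\pm\setminus W$, $y\neq x$. This shows that
\begin{equation}\label{conemass}
\mu(V^\pm)\leq\beta(x)+\mu(W).
\end{equation}

Now apply Lemma \ref{cone} to the mollifications of $\psi-p^+$ on $V^+$ and of $\psi-p^-$ on $V^-$. Subtract the two values at $x$, and let the mollification parameter tend to zero. Since the sets $V^\pm$ are compact, we obtain
$$
|p(x)|\leq C\sum_\pm\left(\|\psi-p^\pm\|_{L^1(U^\pm)}+\mu(V^\pm)\right).
$$
Thus (\ref{claim}) follows from (\ref{ppm}) and (\ref{conemass}).

Write $p=\lambda(1-|x|^2)+l$ with $l$ affine. By (\ref{plim}), $\lambda\geq\lambda_0/2$. By (\ref{three}), the points $y_i$ lie outside $W$, and (\ref{claim}) gives $|l(y_i)|\leq C\delta$. These three points of $\partial B_1$ are well separated, so $|l|\leq C\delta$ on $B_2$. Using (\ref{claim}) once more, we find
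$$
d(x)\leq C\big(\delta+\beta(x)\big)\qquad\mbox{for }x\notin W .
$$
On $W$ we have $d\leq1$. The lemma follows by integration, in view of (\ref{beta}).
\epf

We can now finish the proof. If (\ref{stab}) failed, there would be normalized fields $u_j$ with
$$
\delta_j<j^{-1}\inf_{v\in\mathcal M}\|u_j-v\|_{L^2}^2 .
$$
The infimum is at most $\|u_j\|_{L^2}^2\leq1/(4\pi)$, so $\delta_j\to0$. By Lemmas \ref{compact}--\ref{linear} and (\ref{dist}), along a subsequence the infimum is at most $C\delta_j$. This is a contradiction for large $j$.
\epf

\section{The case $\dv u\neq0$}

For compressible fields the same approach gives explicit bounds. Let $E_0u:=Eu-\frac12(\dv u)\,\mathrm{Id}$.

\begin{theorem}\label{compr}
For every $u\in C_0^\infty(\R^2,\R^2)$,
\begin{eqnarray}
2\pi\|u\|_{L^2}^2&\leq&\|Eu\|_{L^1}^2,\label{c1}\\
4\pi\|u\|_{L^2}^2&\leq&\|E_0u\|_{L^1}^2+2\sqrt2\,\|E_0u\|_{L^1}\|\dv u\|_{L^1}.\label{c2}
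\end{eqnarray}
The constant $4\pi$ in (\ref{c2}) is optimal. The optimal constant in (\ref{c1}) lies between $2\pi$ and $2\sqrt2\,\pi$.
\end{theorem}

\pf Let $e=(x-y)/|x-y|$. We denote quantities evaluated at $y$ by a tilde, and those without a tilde are evaluated at $x$. Let $s$ and $t$ be the coordinates of $x$ and $y$ on the line $\ell$ through both points. Then $dx\,dy=|s-t|\,ds\,dt\,d\ell$, where $d\ell$ is the usual measure on lines, with directions ranging over $(0,\pi)$.

Along $\ell$, the function $Eu[e,e]$ is the derivative of the tangential component $f$ of $u$, and $\iint|s-t|f'(s)f'(t)\,ds\,dt=-2\int f^2\,ds$. Integrating over all lines we obtain
\begin{equation}\label{crofton}
\pi\|u\|_{L^2}^2=-\iint Eu[e,e]\ \widetilde{Eu}[e,e]\,dx\,dy .
\end{equation}
Since $\int Eu\,dx=0$, we may add any constant bilinear form to the integrand. Hence
$$
2\pi\|u\|_{L^2}^2=\iint\left(\langle Eu,\widetilde{Eu}\rangle-2Eu[e,e]\,\widetilde{Eu}[e,e]\right)dx\,dy .
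$$
This integrand is at most $|Eu|\,|\widetilde{Eu}|$, because $|e\otimes e|=1$. This proves (\ref{c1}).

Next let $\tau=\frac12\dv u$, $a=E_0u[e,e]$ and $b=E_0u[e,e^\perp]$, so that $|E_0u|^2=2(a^2+b^2)$. The forms $\tau\tilde\tau$ and $a\tilde a+b\tilde b$ do not depend on $e$. Therefore (\ref{crofton}) becomes
$$
\pi\|u\|_{L^2}^2=\iint\left(\tfrac12(b\tilde b-a\tilde a)-\tau\tilde a-a\tilde\tau\right)dx\,dy,
$$
and (\ref{c2}) follows. The last two assertions are obtained by mollifying a field in $\mathcal M$ and the field of Lemma \ref{ellipse}.
\epf

\section{Applications}

We describe two consequences of Theorem \ref{main}. Mollifying $u_0$ and rescaling, one sees that the constant $2\sqrt\pi$ is already optimal among smooth divergence-free fields with compact support in any given disc.

\subsection{Bounded stresses}
The dual form of (\ref{korn}) is an existence theorem of the kind studied in \cite{BB}, now with the optimal bound.

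\begin{theorem}\label{dual}
For every $f\in L^2(\R^2,\R^2)$ there are a field $S$ of symmetric trace-free matrices and a distribution $p$ such that
$$
-\dv S+\nabla p=f,\qquad \|S\|_{L^\infty}\leq\frac1{2\sqrt\pi}\,\|f\|_{L^2}.
$$
The constant cannot be decreased.
\end{theorem}

\pf Consider the functional $Ev\mapsto\int f\cdot v\,dx$, where $v$ ranges over the divergence-free test fields. By (\ref{korn}), its norm with respect to $L^1(\R^2,\mathcal T_2)$ is at most $\|f\|_{L^2}/(2\sqrt\pi)$. The Hahn--Banach theorem provides $S$, and de Rham's theorem provides $p$. Conversely, if the statement holds with a constant $C$, then choosing $f=v$ and testing with $v$ gives $\|v\|_{L^2}\leq C\|Ev\|_{L^1}$ for all such $v$.
\epf

\subsection{Bingham flows}
Let $\Omega\subset\R^2$ be a bounded domain, and let $\lambda_1$ be its first Dirichlet eigenvalue. Let $\mathcal V$ be the closure in $H_0^1(\Omega,\R^2)$ of the divergence-free test fields. We consider a fluid of unit density whose deviatoric stress is $2\nu Eu+g\,Eu/|Eu|$ where $Eu\neq0$, with $\nu,g>0$.

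Following \cite{DL}, Chapter VI, a flow driven by the force $f$ is a function $u\in L^2_{loc}([0,\infty),\mathcal V)$ with $u_t\in L^2_{loc}([0,\infty),\mathcal V')$ such that, for a.e. $t$ and all $v\in\mathcal V$,
\begin{multline}\label{VI}
\langle u_t,v-u\rangle+\int_\Omega(u\cdot\nabla u)\cdot v\,dx+2\nu\int_\Omega\langle Eu,Ev-Eu\rangle\,dx\\
+g\int_\Omega\big(|Ev|-|Eu|\big)\,dx\geq\int_\Omega f\cdot(v-u)\,dx .
\end{multline}
It is well known that small forces cannot prevent the flow from stopping in finite time, see \cite{DGG}. The usual energy argument, combined with Theorem \ref{main}, gives the exact threshold.

\begin{theorem}\label{bingham}
Assume that $\|f(t)\|_{L^2}\leq F<2\sqrt\pi\,g$ for a.e. $t$. Then $u(t)=0$ for all
$$
t\geq\frac1{\nu\lambda_1}\log\left(1+\frac{\nu\lambda_1\|u(0)\|_{L^2}}{2\sqrt\pi\,g-F}\right).
$$
On the other hand, for every $\Omega$ and every $F>2\sqrt\pi\,g$ there is a time-independent force with $\|f\|_{L^2}=F$ under which no flow is at rest on any interval of time.
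\end{theorem}

\pf Let $y(t):=\|u(t)\|_{L^2}$. We take $v=0$ in (\ref{VI}), and use (\ref{korn}) together with $2\|Eu\|_{L^2}^2=\|\nabla u\|_{L^2}^2\geq\lambda_1y^2$. This gives
$$
\tfrac12(y^2)'+\nu\lambda_1y^2+(2\sqrt\pi\,g-F)\,y\leq0 .
$$
Thus $y$ is non-increasing, and $y'+\nu\lambda_1y\leq-(2\sqrt\pi\,g-F)$ as long as $y>0$. The first assertion follows by integration.

If $F>2\sqrt\pi\,g$, choose $v\in\mathcal V$ with $\|v\|_{L^2}=1$ and $g\|Ev\|_{L^1}<F$, and put $f:=Fv$. If $u$ vanished on an interval of time, then (\ref{VI}) would give $g\|Ev\|_{L^1}\geq F$, a contradiction.
\epf

\end{document}
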